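\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fzn}{F(2^{\Z^n})}
\newcommand{\actson}{\curvearrowright}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Short Proofs in the Borel Combinatorics of $\Z^n$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Gao, Jackson, Krohne and Seward on free Borel actions of $\Z^n$, $n\geq 2$: the Schreier graph has a Borel proper $3$-coloring, a Borel perfect matching and, for $n=2$, a Borel lining. We build a toast by a single induction, in which concentric cubes and spheres are saturated by the sets built earlier. Rounding each piece of the toast twice to a grid of $2\times 2$ blocks gives the matching. In dimension $2$ it also cuts the orbits into rectangles of width $2$, whose perimeters join up to form the lining.
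\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Borel combinatorics, which goes back to Kechris, Solecki and Todorcevic \cite{KST}, asks which constructions of graph theory can be carried out in a Borel way. Free actions of $\Z^n$ are among its basic examples. This paper gives new proofs of the three main theorems about them in the paper \cite{GJKS} of Gao, Jackson, Krohne and Seward.

Let $\Z^n\actson X$ be a free Borel action on a Polish space, and let $e_1,\dots,e_n$ be the standard generators. The {\em Schreier graph} $G$ has vertex set $X$ and edges $\{x,e_i\cdot x\}$, so that every orbit is a copy of the grid $\Z^n$. The main example is the free part $\fzn$ of the shift action on $\{0,1\}^{\Z^n}$.

The {\em Borel chromatic number} of $G$ is the least number of colors in a Borel coloring of $X$ that gives adjacent points different colors. With continuous colorings, $\fzn$ needs exactly four colors when $n\geq 2$ \cite{GJ,GJKSc}. Borel colorings do better.

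\begin{thm}\label{thm:main1}
For every free Borel action $\Z^n\actson X$ with $n\geq 2$, the Borel chromatic number of $G$ is at most $3$. For $X=\fzn$ it is exactly $3$.
\end{thm}

This is \cite[Theorem 1.1]{GJKS}. The statement there says ``is $3$'' for all free actions, but in that generality it has to be read as an upper bound: the translation action of $\Z^n$ on itself has a Borel $2$-coloring. Other proofs appear in \cite{CU,CJMST}.

A {\em perfect matching} is a set of edges that covers each vertex exactly once.

\begin{thm}\label{thm:main2}
For every free Borel action $\Z^n\actson X$ with $n\geq 2$, the graph $G$ has a Borel perfect matching.
\end{thm}

This is \cite[Theorem 1.2]{GJKS}. It also follows from the edge colorings of Greb\'ik--Rozho\v{n} \cite{GR}, Weilacher \cite{W} and Bencs--Hru\v{s}kov\'a--T\'oth \cite{BHT}, and from the tiling theorem of Chandgotia--Unger \cite{CU}.

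A {\em lining} is a subgraph of $G$ whose restriction to each orbit is a single bi-infinite path through all points of that orbit.

\begin{thm}\label{thm:main3}
For every free Borel action $\Z^2\actson X$, the graph $G$ has a Borel lining.
\end{thm}

This is \cite[Theorem 1.3]{GJKS}. Chandgotia and Unger \cite{CU} proved it for all $n\geq 2$; we do not treat linings in higher dimensions.

Our method uses a {\em toast}, a nested family of finite sets whose boundaries are far apart. The notion is due to Gao, Jackson, Krohne and Seward, who obtain it from orthogonal marker regions (see also \cite{UVW}). For Theorems~\ref{thm:main2} and~\ref{thm:main3} they further make their regions into disks, bound the parity imbalance of these disks, and transport it along the boundaries. The proofs closest to ours are those of \cite{CU}. They start from the toast of Marks and Unger \cite[Appendix A]{MU}, turn its pieces into unions of grid cubes with connected complement, and prove tiling and extension lemmas for the space between pieces. We shorten this route in three places.

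First, the construction of \cite{MU} produces each layer by a second induction through all earlier layers. We instead keep each piece, together with a margin around it, inside one class of a finite equivalence relation. A new piece is then just the saturation of a cube or a sphere. Second, we pass from the grid of one piece to the grid of the next through a single collar. The matching is then a difference of unions of dominoes, and one local observation replaces the tiling lemmas. Third, some of our pieces are rings. This forces {\em any} spanning tree that respects the pieces to be one-ended. The usual way to get such a tree is through a connected toast \cite{BKS,BPZ}, which involves filling holes and proving that boundaries are connected; we need neither step.

Several ingredients are borrowed. Lemma~\ref{lem:markers} is a form of the marker lemma of Boykin and Jackson \cite{BJ}, which is also the starting point of \cite{MU}. Saturating by an earlier equivalence relation is a familiar device in proofs of hyperfiniteness (see \cite{CJMST}). Deducing a $3$-coloring from a toast is a known argument going back to Conley and Miller \cite{CM}, so for Theorem~\ref{thm:main1} the saving lies entirely in the construction of the toast. Giving each piece its own grid and correcting parities one direction at a time are ideas from \cite{CU,GR,W}. Merging small cycles along a spanning tree is a classical way to find Hamiltonian cycles in grids.

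Section~\ref{sec:toast} constructs the toast. Sections~\ref{sec:color}, \ref{sec:matching} and~\ref{sec:lining} prove Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main3}, respectively. None of the results quoted above is used in the proofs.

\section{Markers and Toast}\label{sec:toast}

Fix a free Borel action $\Z^n\actson X$ with $n\geq 2$. Let $\rho(x,g\cdot x)=\|g\|_\infty$, and let $\rho=\infty$ between different orbits. We write $B(A,r)=\{x:\rho(x,A)\leq r\}$, so $B(x,r)$ is a cube. A set is {\em $r$-separated} if its distinct points are at distance greater than $r$. Distances and diameters refer to $\rho$, and connectedness of subsets of $X$ refers to $G$.

Fix also a Borel linear order on $X$. It induces Borel linear orders on the standard Borel spaces of finite subsets of $X$, of finite graphs on such subsets, and so on. Whenever we choose one of finitely many finite objects, we take the least. All quantifiers in our constructions range over countable sets indexed through the action, so with this convention the constructions are Borel.

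\subsection{Markers}

Put $r_k=100^k$ for $k\geq 1$.

\begin{lem}\label{lem:markers}
There are Borel $12r_k$-separated sets $C_k$, $k\geq 1$, such that every finite subset of an orbit is contained in $B(c,2r_k)$ for some $k$ and some $c\in C_k$.
\end{lem}

\begin{proof}
For each $r$ there is a Borel $r$-separated set $M$ with $B(M,r)=X$ \cite{KST}. Indeed, as $U$ runs through a countable base of $X$, the $r$-separated Borel sets $\{x: B(x,r)\cap U=\{x\}\}$ cover $X$. Go through them in turn, keeping the points at distance greater than $r$ from all points kept before. Let $M_k$ be such a set for $r=12r_k$.

For every $x$ and $k$ there is $v\in\{-12,\dots,12\}^n$ with $\rho(x,(r_kv)\cdot M_k)\leq r_k$. For fixed $x$, some $v$ works for infinitely many $k$, and so satisfies
\[
\liminf_{k\to\infty}\ \rho\bigl(x,(r_kv)\cdot M_k\bigr)/r_k\leq 1 .
\]
Let $v(x)$ be the lexicographically least $v\in\{-12,\dots,12\}^n$ satisfying this inequality. Since $r_k\to\infty$, the Borel function $v(x)$ is constant on orbits. Put $C_k=\{(r_kv(x))\cdot x: x\in M_k\}$. On each orbit $C_k$ is a translate of $M_k$, so it is $12r_k$-separated. Each $x$ is within $\frac32r_k$ of $C_k$ for infinitely many $k$, and a given finite subset of its orbit lies in $B(x,\frac12r_k)$ for all large $k$.
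\end{proof}

\subsection{A toast with rings}

\begin{defn}
A family of sets is {\em $q$-nested} if any two distinct members $K,L$ satisfy $\rho(K,L)>q$ or $B(K,q)\subseteq L$ or $B(L,q)\subseteq K$. A set $K$ {\em splits} $N$ if $N$ meets both $K$ and $X\sm K$. A set $K$ {\em surrounds} $F$ if $K\cap F=\varnothing$ and $K$ meets every infinite connected set that meets $F$.
\end{defn}

If a set of diameter at most $q$ meets two members of a $q$-nested family, then it is contained in the larger one. Hence
\begin{equation}\label{eq:split}
\text{at most one member of a $q$-nested family splits a set of diameter $\leq q$.}
\end{equation}

\begin{thm}\label{thm:toast}
There is a Borel $20$-nested family $\sP$ of nonempty finite connected sets, called {\em pieces}, such that every finite subset of an orbit is contained in some piece and is surrounded by some piece.
\end{thm}

\begin{proof}
Along with the pieces we define Borel equivalence relations $E_0\subseteq E_1\subseteq\cdots$ on $X$ such that the $E_{k-1}$-classes are connected and have diameter at most $r_k/5$. Let $E_0$ be equality.

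At stage $k\geq 1$, write $[A]$ for the union of the $E_{k-1}$-classes that meet $A$. Then $A\subseteq[A]\subseteq B(A,r_k/5)$, and $[A]$ is connected if $A$ is. For $c\in C_k$ define, suppressing $k$ from the notation,
\[
Z_c=[\{x:\rho(x,c)=3r_k\}],\qquad Q_c=[B(c,4r_k)],\qquad D_c=[B(c,5r_k)].
\]
These sets are connected; for $Z_c$ this uses $n\geq 2$. Since $20\leq r_k/5$, we have
\begin{equation}\label{eq:margin}
B(Z_c,20)\subseteq Q_c\quad\text{and}\quad B(Q_c,20)\subseteq D_c\subseteq B(c,6r_k).
\end{equation}
The pieces of stage $k$ are the sets $Z_c$ and $Q_c$. The sets $D_c$ are pairwise disjoint unions of $E_{k-1}$-classes, and have diameter at most $12r_k\leq r_{k+1}/5$. Obtain $E_k$ from $E_{k-1}$ by making each $D_c$ a single class. This completes stage $k$.

Let $K,L$ be distinct pieces of stages $j\leq k$. By \eqref{eq:margin}, $B(K,20)$ lies in a single $E_j$-class. If $j<k$, then $L$ is a union of $E_j$-classes, so $B(K,20)$ is contained in $L$ or disjoint from it. If $j=k$, the required alternative follows from \eqref{eq:margin} and the disjointness of the $D_c$. Thus $\sP$ is $20$-nested.

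Finally, let $F$ be a finite subset of an orbit, and take $k$ and $c\in C_k$ with $F\subseteq B(c,2r_k)$. Then $F\subseteq Q_c$ and $F\cap Z_c=\varnothing$. An infinite connected set that meets $F$ contains a point at distance exactly $3r_k$ from $c$, so $Z_c$ surrounds $F$.
\end{proof}

We fix this family $\sP$ from now on, and let $c_K$ be the least point of a piece $K$. Each piece $K$ is properly contained in another, and the pieces containing $K$ form a chain. So there is a smallest piece $K^+\supsetneq K$, and we call $K$ a {\em child} of $K^+$. Note that $B(K,20)\subseteq K^+$, and that distinct children of a piece are at distance greater than $20$.

\section{Borel Chromatic Numbers}\label{sec:color}

In this section we prove Theorem~\ref{thm:main1}, by finding an independent set whose removal leaves only finite components.

For a piece $K$, every edge with exactly one endpoint in $K$ has an endpoint that is joined to $c_K$ by a path of even length. Let $I_K$ be the set of these endpoints, and let $I=\bigcup_K I_K$. Each $I_K$ is independent because $G$ is bipartite. If $x\in I_K$ is adjacent to a point of $I_L$, then both $K$ and $L$ split $B(x,2)$, so $K=L$ by \eqref{eq:split}. Hence $I$ is independent.

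A component of $X\sm I$ that meets a piece cannot leave it, so all components of $X\sm I$ are finite. Color each of them with $0$ and $1$ according to the parity of the length of a path to its least point, and give $I$ the color $2$. This is a Borel proper $3$-coloring.

The lower bound is the usual ergodicity argument. The set $\fzn$ is conull for the uniform product measure. If $A$ were a color class of a Borel proper $2$-coloring, then $e_1\cdot A$ would be its complement. So $A$ would have measure $\frac12$ and be invariant under the shift by $2e_1$, which is ergodic. This contradiction completes the proof of Theorem~\ref{thm:main1}. \qed

\section{Borel Perfect Matchings}\label{sec:matching}

In this section we prove Theorem~\ref{thm:main2}. Each piece $K$ determines a horizontal and a vertical perfect matching of its orbit:
\begin{align*}
\sigma_K&=\bigl\{\{g\cdot c_K,\ (g+e_1)\cdot c_K\}: g\in\Z^n,\ g_1\text{ even}\bigr\},\\
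\tau_K&=\bigl\{\{g\cdot c_K,\ (g+e_2)\cdot c_K\}: g\in\Z^n,\ g_2\text{ even}\bigr\}.
\end{align*}
For pieces $K,L$ in the same orbit, the components of $\sigma_K\cup\tau_L$ are $2\times2$ squares. We call them the {\em blocks} of the {\em grid} $(\sigma_K,\tau_L)$. Each block is a union of two edges of $\sigma_K$, and also of two edges of $\tau_L$.

We round each piece $K$ twice. Let
\begin{align*}
K_0&=\text{the union of the blocks of $(\sigma_K,\tau_K)$ that meet $K$},\\
K_1&=\text{the union of the blocks of $(\sigma_{K^+},\tau_K)$ that meet $B(K,5)$}.
\end{align*}
Then $K\subseteq K_0\subseteq B(K,1)$ and $B(K,5)\subseteq K_1\subseteq B(K,6)$. Therefore
\[
B(K_0,4)\subseteq K_1,\qquad B(K_1,4)\subseteq (K^+)_0,
\]
and $\rho(K_1,L_1)>4$ whenever $K$ and $L$ are disjoint pieces. So the {\em rounded sets} $K_0,K_1$, for $K\in\sP$, form a $4$-nested family. Define the {\em regions}
\[
H_K=K_0\sm\bigcup_{L^+=K}L_1,\qquad V_K=K_1\sm K_0 .
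\]
By induction on $|K|$, the set $K_1$ is the disjoint union of the regions $H_L$ and $V_L$ over all pieces $L\subseteq K$. Since every finite subset of an orbit lies in a piece, the regions partition $X$.

Now $K_0$ is a union of $\sigma_K$-edges, and so is $L_1$ for every child $L$ of $K$. Hence $\sigma_K$ restricts to a perfect matching of $H_K$. Both $K_1$ and $K_0$ are unions of $\tau_K$-edges, so $\tau_K$ restricts to a perfect matching of $V_K$. The union $M$ of all these restrictions is a Borel perfect matching of $G$. This completes the proof of Theorem~\ref{thm:main2}. \qed

\section{Borel Linings}\label{sec:lining}

In this section $n=2$ and we prove Theorem~\ref{thm:main3}. We use the matching $M$ to cover $X$ by disjoint finite cycles, and then merge these cycles along a tree.

\subsection{Ladders and links}

Two edges are {\em side by side} if they are opposite sides of a unit square. A {\em ladder} is the union of a maximal sequence of edges of $M$ that lie in one region, each side by side with the next. The ladders are $2\times m$ rectangles, vertical in the regions $H_K$ and horizontal in the regions $V_K$, and they partition $X$. See Figure~\ref{fig:ladders}.

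\begin{figure}[h]
\begin{tikzpicture}[scale=0.3]
\fill[black!15] (-3.5,-2.5) rectangle (6.5,5.5);
\fill[white] (-0.5,-0.5) rectangle (3.5,3.5);
\foreach \i in {0,2}
 {\draw (\i,0) rectangle (\i+1,3);
  \draw (-3,\i) rectangle (-1,\i+1);
  \draw (4,\i) rectangle (6,\i+1);}
\foreach \j in {-2,4} {\draw (-3,\j) rectangle (6,\j+1);}
\foreach \i in {-5,7} {\draw (\i,-5) rectangle (\i+1,8);}
\foreach \i in {-3,-1,1,3,5}
 {\draw (\i,-5) rectangle (\i+1,-3);
  \draw (\i,6) rectangle (\i+1,8);}
\foreach \i in {-5,...,8}
 {\foreach \j in {-5,...,8} {\fill (\i,\j) circle (0.12);}}
\begin{scope}[shift={(15,4)}]
\draw (0,0) rectangle (1,3);
\draw (2,1) rectangle (5,2);
\draw[very thick] (1,1)--(1,2) (2,1)--(2,2);
\end{scope}
\draw[->] (17.5,2.7)--(17.5,0.3);
\begin{scope}[shift={(15,-4)}]
\draw (0,0)--(1,0)--(1,1)--(5,1)--(5,2)--(1,2)--(1,3)--(0,3)--cycle;
\draw[very thick] (1,1)--(2,1) (1,2)--(2,2);
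\end{scope}
\end{tikzpicture}
\caption{Left: ladders in $H_K$ (center), $V_K$ (shaded) and $H_{K^+}$, with margins reduced. Right: switching a link.}\label{fig:ladders}
\end{figure}

\begin{lem}\label{lem:blocks}
For every edge $\{x,y\}$ of $G$ there is a grid in which the block of $x$ and the block of $y$ each lie inside a ladder.
\end{lem}

\begin{proof}
In any grid both blocks are contained in $N=B(x,2)$. By \eqref{eq:split}, at most one rounded set splits $N$.
\begin{itemize}
\item If none does, then $N$ lies in one region $H_K$ or $V_K$. Use $(\sigma_K,\tau_K)$.
\item If $K_0$ does, then $N\subseteq H_K\cup V_K$. Use $(\sigma_K,\tau_K)$.
\item If $K_1$ does, then $N\subseteq V_K\cup H_{K^+}$. Use $(\sigma_{K^+},\tau_K)$.
\end{itemize}
The splitting set, if there is one, is a union of blocks of the chosen grid. So each block contained in $N$ lies in one region. The grid includes the matching used in that region, so the block is a union of two side-by-side edges of $M$.
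\end{proof}

In particular every ladder has length $m\geq 2$, so its perimeter is a cycle through all of its points. An edge inside a ladder is side by side with exactly one edge outside the ladder if it is on the perimeter, and with none otherwise.

A {\em link} between distinct ladders $R$ and $R'$ is a pair of side-by-side edges $\{a,b\}\subseteq R$ and $\{a',b'\}\subseteq R'$, labeled so that $a$ is adjacent to $a'$ and $b$ to $b'$. By the last paragraph, links consist of perimeter edges, and {\em no edge belongs to two links}. To {\em switch} the link is to replace these two edges by $\{a,a'\}$ and $\{b,b'\}$. A switch preserves degrees, and if the two deleted edges lie on disjoint cycles, it merges those cycles into one.

Call two ladders {\em adjacent} if an edge $\{x,y\}$ of $G$ joins them. {\em Adjacent ladders always have a link}: the two blocks given by Lemma~\ref{lem:blocks} are distinct neighboring blocks of one grid, and their facing sides form a link.

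\subsection{The construction of a Borel lining}

For each piece $K$, the set $K_1$ is connected, because $K$ is. It is a finite union of regions, and hence of ladders. So the ladders in $K_1$ form a finite connected graph under adjacency. By induction on $|K|$, choose a spanning tree $T_K$ of this graph that contains $T_L$ for every child $L$ of $K$. This is possible since these $T_L$ are vertex-disjoint, and a forest in a connected graph extends to a spanning tree.

Let $T=\bigcup_KT_K$. Finitely many pieces in an orbit always lie in a common piece, so $T$ restricts to a spanning tree on the ladders of each orbit.

For each edge of $T$ choose a link between its two ladders. Start with the perimeters of all ladders and switch all the chosen links. Different switches delete different edges and add different edges. So the result is a Borel subgraph $\Lambda$ of $G$ in which every point of $X$ has degree $2$. It remains to show that any two points $x,y$ of an orbit are connected in $\Lambda$.

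Choose a piece $L$ containing $x$ and $y$, and then a piece $K$ surrounding $B(L_1,6)$. Since $K_1\subseteq B(K,6)$, the sets $K_1$ and $L_1$ are disjoint. Delete the vertices of $T_K$ from $T$, and let $U$ be the component of the remaining forest that contains $T_L$. The union $W$ of the ladders in $U$ is connected, contains $L_1$, and misses $K$. Hence $W$ is finite. Every edge of $T$ leaving $U$ ends in $T_K$. There is at most one such edge, because $U$ and $T_K$ are connected and $T$ has no cycles.

Perform the switches for the edges of the finite tree $U$ one at a time. Each merges two cycles, so together they produce a single cycle through all points of $W$. The other switches delete at most one edge of this cycle. Thus $W$, which contains $x$ and $y$, is connected in $\Lambda$.

On each orbit, $\Lambda$ is therefore an infinite connected graph with all degrees equal to $2$, that is, a bi-infinite path. This completes the proof of Theorem~\ref{thm:main3}. \qed

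\end{document}
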